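\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Bose-Hubbard chain in the canonical ensemble:\\ an ansatz accurate to every order in $J/U$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly repulsive bosons in a one-dimensional optical lattice can be modeled by applying a Schrieffer-Wolff rotation to a Gutzwiller state of fixed particle number. We show that at non-integer filling this ansatz misses the ground-state energy per site by an amount of the order of the hopping $J$, however large the repulsion $U$ is. We then construct a number-conserving ansatz whose error is smaller than any prescribed power of $J/U$. It consists of a Fermi sea acted on by finitely many explicit unitaries, and it has no variational parameters. We prove that, for small $J/U$, it reproduces the energy per site and the reduced density matrix of any fixed block to the prescribed order. The bounds are uniform in the length of the chain and in the filling, including the approach to the Mott insulators, and require neither a spectral gap nor a cutoff on the occupation numbers. The energy and local observables are obtained at a cost polynomial in the length. It also follows that the strong-coupling series for the energy is asymptotic, uniformly in length and filling.
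\end{abstract}

\maketitle

\section{Introduction}

Bosonic atoms in a deep optical lattice realize the Bose-Hubbard model, in which tunneling $J$ competes with on-site repulsion $U$. In one dimension and at small $J/U$, the model is a Mott insulator at integer filling and a gapless fluid in between. Since an experiment holds a definite number of atoms, one would like a wave-function that describes both regimes at fixed particle number.

Number-projected Gutzwiller states were introduced for this purpose in Refs.~\cite{RK,KCB}. Correlations can be added by a canonical transformation \cite{TS} or by a Jastrow factor \cite{Capello}. Recently, Banerjee \cite{Banerjee} combined the number projection with a first-order Schrieffer-Wolff (SW) rotation. The resulting ansatz agrees well with exact diagonalization for the energy, short-distance coherence and entanglement of short chains near unit filling. The evidence for the accuracy of these states is numerical, and the energy in Ref.~\cite{Banerjee} is evaluated by a sum over exponentially many Fock configurations.

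Controlled results cover separate parts of the problem. High-order series are available for the Mott state and its one-particle excitations \cite{FM,DZ}. For spin systems, the SW effective Hamiltonian reproduces the ground-state energy per site to any order \cite{DFFR,BDL}, but its own ground state remains to be found. Below unit filling, the leading effective Hamiltonian of the boson chain describes weakly interacting fermions \cite{Cazalilla}, and an exact fermionic dual has recently been given \cite{SMC}. The Euclidean correlation functions of weakly interacting fermion chains have been constructed by renormalization group methods \cite{BGPS,BM}, which do not supply a trial wave-function. Multiscale wave-functions have rigorous error bounds for free fermions \cite{Haegeman} and a perturbative construction for interacting fields \cite{Cotler}. To our knowledge, no explicit ansatz for the gapless Bose-Hubbard chain has been shown to be accurate to arbitrary order uniformly in the system size.

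In this paper we construct one. We replace the Gutzwiller state by a Fermi sea, and follow the SW rotation by further rotations at successively lower energies. Removing large energy transfers first is the idea of similarity renormalization \cite{GW,Wegner}. Rotations of a Fermi sea have been used for rigorous energy bounds in dilute gases \cite{LS}, and momentum-filtered SW rotations for rigorous bounds on umklapp scattering \cite{Lucas}. The main new step here is the treatment of the resonant terms, which no rotation can remove. We arrange that they annihilate the Fermi sea and are bounded by a small multiple of an operator that commutes with all later rotations. This gives upper and lower energy bounds that agree to any order.

Section~\ref{sec:model} defines the model and the ansatz. Section~\ref{sec:eq} states our results and compares them with the projected Gutzwiller state, and Sec.~\ref{sec:disc} discusses their limits. All proofs are in the Appendices.

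\section{Model and Methods}\label{sec:model}

We consider $N$ bosons on a ring of $L$ sites,
\begin{equation}
H=JT+\frac U2\sum_r n_r(n_r-1),\qquad T=-\sum_r\big(b_r^\dagger b_{r+1}+\text{H.c.}\big),\qquad \lambda=\frac JU>0 .
\end{equation}
By the Perron-Frobenius theorem the ground state $\Psi_{\rm GS}$ is unique, real and translation invariant. Its energy is $E_{\rm GS}$. Write $N=\bar nL+M$ with integers $\bar n\ge0$ and $0\le M<L$, and put $\nu=M/L$. At fixed $N$,
\begin{equation}
H=E_{\rm at}+U(D+\lambda T),\qquad D=\sum_r d_r,\qquad d_r=\tfrac12(n_r-\bar n)(n_r-\bar n-1),
\end{equation}
where $E_{\rm at}=U[\bar nN-\bar n(\bar n+1)L/2]$. We call a site with $d_r>0$ a \emph{defect}. The defect-free states form a spin-$\frac12$ chain with $\sigma_r^+=\ket{\bar n+1}\bra{\bar n}_r$.

Fix the desired accuracy $p\ge1$ and set $q=2p$. The first ingredient of the ansatz is the local SW generator $S=\sum_{j=1}^{q+1}\lambda^jS_j$ of Appendix~\ref{app:SW}. It produces a finite-range Hamiltonian for the spin chain, whose leading term is $-(\bar n+1)J\sum_r(\sigma_r^+\sigma_{r+1}^-+\text{H.c.})$. If $M=0$ there is only one defect-free state, and the ansatz is $e^{-S}\ket{\bar n,\dots,\bar n}$.

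Otherwise we apply the Jordan-Wigner transformation, taking the minority spins as fermions. Their number is $N_f=\min(M,L-M)$ and their momenta obey $e^{ikL}=(-1)^{N_f-1}$. The Fermi sea $\ket\FS$ fills $|k|<k_F=\pi N_f/L\le\pi/2$, and $\pm k_F$ lie midway between allowed momenta. In units of $(\bar n+1)J$ and up to a constant, the effective Hamiltonian is
\begin{equation}
H_F=H_0+\sum_{j=1}^q\lambda^jW_j,\qquad H_0=\sum_k\epsilon(k)\wick{c_k^\dagger c_k},\qquad \epsilon(k)=2(\cos k_F-\cos k).
\label{eq:HF}
\end{equation}
Colons denote normal ordering with respect to $\ket\FS$, so $H_0\ge0$. The $W_j$ are real, translation-invariant, number-conserving, normal-ordered polynomials of finite range without constant term. Let $a\ge2$ bound their degrees, and put
\begin{equation}
\bar m=aq,\qquad \beta=4\bar m,\qquad B=\beta^{q+2},\qquad \gamma=2(\bar m+3).
\end{equation}

The second ingredient is a sequence of $t_*=2\gamma p$ rotations at the energy scales $\Delta_t=\Lambda^{-t}$, with $\Lambda=\lambda^{-1/(2\gamma)}$. In a momentum-space monomial, give $c_k^\dagger$ the signed energy $\xi=\epsilon(k)$ and $c_k$ the signed energy $\xi=-\epsilon(k)$. A field creates an excitation if $\xi>0$ and destroys one if $\xi<0$. Define
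\begin{equation}
\Omega=\sum_i\xi_i,\qquad \omega=\max_i|\xi_i| .
\end{equation}
For a function $\phi$ of the momenta, $\phi A$ is the polynomial $A$ with each coefficient multiplied by $\phi$. In particular $[H_0,A]=\Omega A$. Fix a smooth even function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$.

The step from $\Delta=\Delta_t$ to $\Delta'=\Delta/\Lambda$ uses a generator $X=\sum_{j=1}^q\lambda^jX_j$. Take the coefficient of $\lambda^j$ in $e^X(H_0+\sum_i\lambda^iW_i)e^{-X}$, with $\Lambda$ held fixed, and omit the term $[X_j,H_0]$. The result involves only $X_1,\dots,X_{j-1}$. Record its constant part as a contribution to the energy and call the rest $Y_j$. Then set
\begin{equation}
X_j=\frac{\phi_j}{\Omega}\,Y_j,\qquad \phi_j=\big[1-\chi(2\Omega/\Delta')\big]\prod_i\chi\big(\xi_i/\beta^j\Delta\big).
\label{eq:X}
\end{equation}
The cutoff $\beta^j\Delta$ grows with the order $j$, which will be essential. The interaction for the next step is
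\begin{equation}
W_j'=\chi(2\Omega/\Delta')\,\chi_{\rm low}\Big(Y_j-\mu_j\sum_k\wick{c_k^\dagger c_k}\Big),\qquad \chi_{\rm low}=\prod_i\chi\big(2\xi_i/B\Delta'\big).
\label{eq:Wnew}
\end{equation}
To define $\mu_j$, write the quadratic part of $Y_j$ as $\sum_k\sum_yw_j(y)\cos(ky)\wick{c_k^\dagger c_k}$ with $-L/2<y\le L/2$, where $w_j$ is its real hopping amplitude. Then $\mu_j=\sum_yw_j(y)\cos(k_Fy)$. This subtraction is free in the canonical ensemble, where $\sum_k\wick{c_k^\dagger c_k}=0$.

With $X^{(t)}$ the generator of step $t$, our ansatz is
\begin{equation}
\ket{\Psi_p}=e^{-S}\,e^{-X^{(0)}}e^{-X^{(1)}}\cdots e^{-X^{(t_*-1)}}\ket\FS .
\label{eq:ansatz}
\end{equation}
Every generator is real, anti-Hermitian, translation invariant and number conserving. Hence $\Psi_p$ is a normalized, real, translation-invariant state of exactly $N$ bosons. We write $E_p$ for the sum of $E_{\rm at}$ and all the constants recorded along the way, in their original units.

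The SW step involves only matrices of fixed size. Each fermionic polynomial has degree at most $\bar m$, and the number of commutators depends on neither $L$ nor $\lambda$. The generators and $E_p$ are therefore obtained in $O(L^{2\bar m})$ arithmetic operations.

\section{Equilibrium Properties}\label{sec:eq}

Fix a maximal filling $\bar\rho$. Theorems~\ref{th:energy}--\ref{th:series} hold for all $N\le\bar\rho L$, $L\ge L_0$ and $0<\lambda\le\lambda_0$. The constants $C$, $L_0$ and $\lambda_0>0$ depend only on $p$, $\bar\rho$, the fixed function $\chi$ and, where it appears, the block length $\ell$.

\begin{theorem}[Energy]\label{th:energy}
The ansatz \eqref{eq:ansatz} satisfies
\begin{equation}
0\le\braket{\Psi_p|H|\Psi_p}-E_{\rm GS}\le CJL\lambda^p,\qquad |E_p-E_{\rm GS}|\le CJL\lambda^p .
\end{equation}
\end{theorem}

The same constants serve for the Mott state, for a single hole in it, for half filling and for everything in between. They remain finite as the Fermi velocity vanishes at the edge of a Mott lobe.

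Without a gap, an accurate energy need not imply accurate correlations. Here it does, for any fixed block. Let $\rho_\ell(\Psi)$ be the reduced density matrix of $\ell$ consecutive sites, and let $S_\ell(\Psi)$ be its von Neumann entropy.

\begin{theorem}[Correlations and entanglement]\label{th:local}
Let $p\ge2$ and $\eta=\lambda^{(p-1)/2}$. Then
\begin{equation}
\|\rho_\ell(\Psi_p)-\rho_\ell(\Psi_{\rm GS})\|_1\le C\eta,\qquad |S_\ell(\Psi_p)-S_\ell(\Psi_{\rm GS})|\le C\eta\ln(1/\lambda).
\end{equation}
For $r<\ell$, the Green's functions $\langle b_0^\dagger b_r\rangle$ of the two states also differ by at most $C\eta$.
\end{theorem}

The proof also computes local expectation values to this accuracy at a cost polynomial in $L$.

Although the scales $\Delta_t$ involve fractional powers of $\lambda$, neither such powers nor logarithms appear in the expansion of the energy.

\begin{theorem}[Strong-coupling series]\label{th:series}
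There are coefficients $e_j(L,N)$, independent of $\lambda$ and bounded uniformly in $L$ and $N$ for each $j$, such that
\begin{equation}
\Big|\frac{E_{\rm GS}-E_{\rm at}}{JL}-\sum_{j=0}^{p-1}e_j\lambda^j\Big|\le C\lambda^p .
\label{eq:series}
\end{equation}
\end{theorem}

With $g_r=\sin(\pi\nu r)/(\pi r)$, the first two coefficients tend as $L\to\infty$ to
\begin{align}
e_0&=-2(\bar n+1)g_1,\\
e_1&=-2(\bar n+1)(\bar n+2)\,\nu(\nu-g_2)-2\bar n(\bar n+1)(1-\nu)(1-\nu+g_2)-\bar n(\bar n+2)\big[\nu(1-\nu)+g_1^2\big].
\label{eq:e1}
\end{align}
These follow from ordinary perturbation theory, and for $\bar n=0$ from the effective Hamiltonian of Ref.~\cite{Cazalilla}. What is new is the uniform bound on the remainder. As a check, the slope of $\lambda e_0+\lambda^2e_1$ at $\bar n=0$, $\nu\to1$ is $2\lambda-4\lambda^2$, the known lower edge $\mu/U$ of the first Mott lobe \cite{FM}. It equals $0.1$ at $\lambda\simeq0.056$, the level crossing reported in Ref.~\cite{Banerjee}.

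We now compare with the ansatz of Ref.~\cite{Banerjee}. For the homogeneous chain, the projected Gutzwiller state is invariant under all permutations of the sites. This symmetry alone limits its accuracy.

\begin{proposition}\label{pr:GW}
Restrict the occupations to $n_r\le N_{\max}$, with $N_{\max}\ge\bar n+1$. Let $\Phi$ be any normalized permutation-invariant $N$-boson state. Let $\tilde S$ be a sum over bonds of anti-Hermitian number-conserving terms of norm at most $C_0\lambda$. Then, for $\lambda\le1$, $\Psi=e^{-\tilde S}\Phi$ satisfies
\begin{equation}
\frac{\braket{\Psi|H|\Psi}-E_{\rm GS}}{JL}\ge2(\bar n+1)\Big[\frac{\sin\pi\nu}{\pi}-\nu(1-\nu)\Big]-C\Big(\sqrt\lambda+\frac1L\Big),
\end{equation}
where $C$ depends only on $N_{\max}$ and $C_0$.
\end{proposition}

The bracket is positive for all $0<\nu<1$. At half-integer filling, a fraction of at least $1-\pi/4\simeq21\%$ of the kinetic energy is missed as $U\to\infty$, whatever Gutzwiller parameters are used. The bracket is small for $N=L$ and $N=L-1$, the cases tested in Ref.~\cite{Banerjee}.

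Two orders are gained by changing the reference state alone: Appendix~\ref{app:cons} shows that $e^{-\lambda S_1}\ket\FS$ has an energy error $O(J\lambda^2)$ per site. The full ansatz \eqref{eq:ansatz} reduces the error to any power of $\lambda$.

\section{Discussion and Outlook}\label{sec:disc}

We have constructed a number-conserving ansatz for the Bose-Hubbard chain whose energy, local correlations and block entanglement are provably correct to any order in $J/U$. At integer filling this is the SW theory of Refs.~\cite{DFFR,BDL}, extended to unbounded occupations. The new content lies at non-integer filling and in the uniformity of the bounds. Fixing the particle number helps twice: it controls the unbounded boson operators, and it removes the need to tune a chemical potential.

The results are asymptotic. Our proof needs $\Lambda\ge B$, so the threshold $\lambda_0$ is extremely small, and the exponent of the polynomial cost is large. We make no claim of numerical accuracy at a given experimental value of $J/U$. The block length in Theorem~\ref{th:local} is fixed, so the theorem does not determine long-distance exponents or the half-chain entropy. The transition at the tip of the Mott lobe, harmonic traps and the quench dynamics studied in Ref.~\cite{Banerjee} are not covered.

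It would be useful to test the lowest orders of Eq.~\eqref{eq:ansatz} numerically, with $\Lambda$ treated as a variational parameter. Another direction is to replace $\ket\FS$ by a time-dependent Slater determinant, as a starting point for controlled variational dynamics.

\appendix

\section{Schrieffer-Wolff rotation without an occupation cutoff}\label{app:SW}

We adapt the local SW method of Refs.~\cite{DFFR,BDL}. In all Appendices, constants do not depend on $L$, $N$, $\lambda$, $\Lambda$ or $\Delta$. We take $L_0$ larger than twice the length of every interval used in this Appendix.

Call $\sum_rA_r$ \emph{admissible} if the $A_r$ are the translates of one real operator $A$ on an interval $I$ of bounded length, where $A$ commutes with $N_I=\sum_{r\in I}n_r$ and has norm at most $C(1+m)$ on the sector $N_I=m$. The hopping $T$ is admissible. A Hermitian admissible sum has norm at most $C(L+N)\le CL$ on the $N$-boson space. For later use we treat
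\begin{equation}
K=D+\lambda T+\lambda^2hO,\qquad |h|\le1,
\label{eq:K}
\end{equation}
with $O$ Hermitian and admissible. The ansatz itself uses $h=0$.

Let $P$ project on the states without defects in $I$. Put $Q=1-P$ and $D_I=\sum_{r\in I}d_r$. For Hermitian $A$ define
\begin{equation}
\mathcal S(A)=D_I^{-1}QAP-PAQD_I^{-1},\qquad\text{so that}\qquad[\mathcal S(A),D]=-QAP-PAQ .
\end{equation}
This operator is bounded, because $N_I\le(\bar n+1)|I|$ on the range of $P$. The commutator of its translation sum with $D$, or with an admissible sum, is therefore admissible.

Let $\sum_rA_{j,r}$ be the coefficient of $\lambda^j$ in $e^SKe^{-S}$ with $[S_j,D]$ omitted, and set $S_j=\sum_r\mathcal S(A_{j,r})$. For $j=1$ the terms are the bonds of $T$. For $j>1$ we group the terms by the left end of their supporting interval, and enlarge these intervals to a common length independent of $h$. Taylor's formula, whose integral remainder is a unitary conjugate of an admissible sum, gives
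\begin{equation}
e^SKe^{-S}=D+G+G^\perp+R,\qquad\|R\|\le C\lambda^{q+2}L .
\label{eq:SW}
\end{equation}
Here $G=\sum_{j\le q+1}\lambda^j\sum_rPA_{j,r}P$, each projector referring to the interval of its term, and $G^\perp$ is the same sum with $Q$ in place of $P$. Let $G_0$ be the restriction of $G$ to the spin chain, and let $\mathcal E(M')$ be its lowest energy with $M'$ up spins.

\begin{lemma}\label{le:SW}
For small $\lambda$, the lowest eigenvalue of $D+G+G^\perp$ on the $N$-boson space is $\mathcal E(M)$.
\end{lemma}

\begin{proof}
On defect-free states the operator equals $G_0$, so we need only a lower bound. Since $n_r\le\bar n+1+d_r$ and $Q\le D_I$, we have $\pm QAQ\le C(1+N_I)Q\le CD_I$. Thus $\pm G^\perp\le C\lambda D$.

Next we show that $|\mathcal E(M'+1)-\mathcal E(M')|\le C\lambda$. Let $\psi$ be a ground state of $G_0$ with $M'<L$ up spins. Then
\[
\sum_r\braket{\sigma_r^+\psi|G_0-\mathcal E(M')|\sigma_r^+\psi}=\sum_r\braket{\psi|\sigma_r^-[G_0,\sigma_r^+]|\psi}.
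\]
Each local term on the right conserves the number of up spins in its interval and annihilates the all-up state of that interval. Its expectation is thus at most $C\lambda$ times the expected number of down spins there. The total is at most $C\lambda(L-M')=C\lambda\sum_r\|\sigma_r^+\psi\|^2$. Hence $\mathcal E(M'+1)\le\mathcal E(M')+C\lambda$. Exchanging up and down gives the other direction.

Finally, $G$ preserves the set $Z$ of defects and their occupations. Fix these, and replace every defect by a down spin. Then $G$ acts as $G_0$ without the terms that meet $Z$, which have total norm at most $C\lambda|Z|\le C\lambda D$. The number $M'$ of up spins obeys
\begin{equation}
|M'-M|\le\sum_{r\in Z}|n_r-\bar n|\le2D .
\label{eq:count}
\end{equation}
Therefore $G\ge\mathcal E(M)-C\lambda D$, and $D+G+G^\perp\ge\mathcal E(M)+(1-C\lambda)D$.
\end{proof}

Up to a constant, $G_0/[(\bar n+1)\lambda]$ is the operator $H_F$ of Eq.~\eqref{eq:HF}. By Eq.~\eqref{eq:SW} and Lemma~\ref{le:SW}, it remains to prove the energy bounds for $H_F$. For $M=0$ nothing remains.

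\section{Estimates for normal-ordered polynomials}\label{app:est}

For $0<\Delta\le1$ define
\begin{equation}
u=\max(k_F,\sqrt\Delta),\qquad\kappa=\Delta/u .
\end{equation}
Then $\kappa\le\min(1,u)$, and both $\kappa$ and $\kappa^2/\Delta$ are nondecreasing in $\Delta$. The two cases for $u$ are the linear and quadratic regimes of the dispersion. Their separate treatment, and the use of antisymmetry in the quadratic regime, follow Ref.~\cite{BM}.

We have $\epsilon(k)=4\sin\frac{|k|+k_F}2\sin\frac{|k|-k_F}2$ with $k_F\le\pi/2$. On the set $|\epsilon|\le C\Delta$ it follows that
\begin{equation}
\big||k|-k_F\big|\le C\kappa,\qquad|k|\le Cu,\qquad|\partial_k^i\epsilon|\le C\Delta\kappa^{-i}.
\label{eq:geom}
\end{equation}
This set has measure at most $C\kappa$. It contains at most $C\kappa L$ allowed momenta, even if $\kappa L<1$, because none lies closer than $\pi/L$ to $\pm k_F$.

All polynomials below have bounded degree and the form
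\[
A=\sum_{m=2,4,\dots}\ \sum_{x\in\mathbb Z_L^m}A_m(x)\,\wick{c_{x_1}^\dagger\cdots c_{x_{m/2}}^\dagger c_{x_{m/2+1}}\cdots c_{x_m}} .
\]
The kernels are translation invariant, with the boundary sign of the fermions, and antisymmetric within each group of variables. With $\operatorname{diam}x$ the largest ring distance among the $x_i$, put
\begin{equation}
\|A_m\|_\Delta=\frac1L\sum_x|A_m(x)|(1+\kappa\operatorname{diam}x)^2,\qquad|A|_\Delta=\sum_m\frac{\kappa^{m/2-1}}\Delta\|A_m\|_\Delta .
\end{equation}
We say that $A$ \emph{lives at scale} $\Delta$ if all its momentum-space monomials have $\omega\le B\Delta$. We may then project every field $c_x$ in $A$ on the modes $|\epsilon|\le B\Delta$. A projected field has norm at most $C\sqrt\kappa$, also after multiplication by any function of its momentum bounded by $1$. Splitting each field into its creating and destroying parts bounds a normal-ordered product of $m$ such fields by $C\kappa^{m/2}$.

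\begin{lemma}\label{le:comm}
If $A$ and $A'$ live at scale $\Delta$, then $\|A\|\le C\Delta\kappa L|A|_\Delta$. Moreover, $[A,A']$ is a constant of modulus at most $C\Delta^2\kappa L|A|_\Delta|A'|_\Delta$ plus a polynomial $A''$ that lives at scale $\Delta$, with $|A''|_\Delta\le C\Delta|A|_\Delta|A'|_\Delta$.
\end{lemma}

\begin{proof}
The first bound follows from the preceding paragraph. For the commutator, apply Wick's theorem to $AA'$ and $A'A$. For a field $\psi$ of $A$ and a field $\psi'$ of $A'$, write $g=\braket{\FS|\psi\psi'|\FS}$ and $\delta=\{\psi,\psi'\}$. Since both polynomials are even, a set of $i$ contracted pairs has weight $\pm[\prod g-\prod(g-\delta)]$. This telescopes into $i$ products, each containing one factor $\delta$.

That factor identifies two sites, so the diameters at most add. The other $i-1$ factors may be restricted to the modes $|\epsilon|\le B\Delta$, and are then bounded by $C\kappa$. The resulting kernel has degree $m+m'-2i$ and norm at most $C\kappa^{i-1}\|A_m\|_\Delta\|A'_{m'}\|_\Delta$, which gives both claims. Uncontracted fields keep their momenta, so $A''$ lives at scale $\Delta$.
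\end{proof}

\begin{lemma}\label{le:mult}
Let $\phi(k_1,\dots,k_m)$ be smooth, periodic and supported where $\omega\le C\Delta$. Suppose that $|\partial^\alpha\phi|\le z\kappa^{-|\alpha|}$ for $|\alpha|\le m+2$. Then $\|\phi A_m\|_\Delta\le Cz\|A_m\|_\Delta$. This applies in particular to $\phi=F(\xi_1/\Delta,\dots,\xi_m/\Delta)$, with $F$ supported in a fixed ball and $z=C\|F\|_{C^{m+2}}$.
\end{lemma}

\begin{proof}
Multiplication by $\phi$ is a sum of shifts $y\in\mathbb Z^m$ of the kernel, weighted by the Fourier coefficients $\check\phi(y)$. By the Cauchy-Schwarz inequality and Parseval's identity,
\[
\Big[\sum_y|\check\phi(y)|(1+\kappa|y|)^2\Big]^2\le\sum_y(1+\kappa|y|)^{-2m}\sum_y|\check\phi(y)|^2(1+\kappa|y|)^{2m+4}\le C\kappa^{-m}\,z^2\kappa^m .
\]
The last statement follows from Eq.~\eqref{eq:geom}.
\end{proof}

The next lemma shows that lowering the scale costs only a constant, however large $\Lambda$ is.

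\begin{lemma}\label{le:scale}
In Eq.~\eqref{eq:Wnew}, $|W_j'|_{\Delta'}\le C|Y_j|_\Delta$.
\end{lemma}

\begin{proof}
Write $A=Y_j$ and $\phi=\chi(2\Omega/\Delta')\chi_{\rm low}$, and let primes refer to the scale $\Delta'$. Lemma~\ref{le:mult} at that scale gives $\|\phi A_m\|_{\Delta'}\le C\|A_m\|_{\Delta'}\le C\|A_m\|_\Delta$. For $m\ge6$ this suffices, since $\kappa^{m/2-1}/\Delta$ is nondecreasing in $\Delta$.

For $m=4$ the prefactor in $|A|_\Delta$ is $1/u$, so we must gain a factor $u'/u$. If $u=k_F$, then $u'=u$. Otherwise $u=\kappa=\sqrt\Delta$, and we split the kernel according to $d=\operatorname{diam}x$. For $\kappa'd>1$, the inequalities $\kappa'\le\kappa$ and $\kappa'\le u'$ give $(1+\kappa'd)^2\le4(u'/u)(\kappa d)^2$.

For $\kappa'd\le1$, let $y=x_1-x_2$ with $|y|\le d$. Antisymmetry in $x_1,x_2$ allows us to replace $\phi$ in the contribution of $x$ by $\frac12\phi\,(1-e^{i(k_1-k_2)y})$, where $k_1,k_2$ are the corresponding momenta. They satisfy $|k_1|,|k_2|\le Cu'$ on the support of $\phi$. Lemma~\ref{le:mult} therefore applies with $z=Cu'd=C(u'/u)\kappa d$, as required.

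For $m=2$ we must gain a factor $\Delta'/\Delta$. The new coefficient is $\sum_yw_j(y)\,\chi_{\rm low}(k)v_y(k)$ with $v_y(k)=\cos ky-\cos k_Fy$. If $\kappa'|y|>1$, the term $\chi_{\rm low}v_y$ has norm at most $C(\kappa'y)^2\le C(\Delta'/\Delta)(\kappa y)^2$.

If $\kappa'|y|\le1$, Eq.~\eqref{eq:geom} gives $|\partial_k^iv_y|\le z(\kappa')^{-i}$ on the support of $\chi_{\rm low}$, with $z=C\kappa'|y|\min(1,u'|y|)$. The one-variable case of the Fourier estimate in Lemma~\ref{le:mult} bounds the norm by $Cz$. When $u=k_F$ we use $\kappa'|y|=(\Delta'/\Delta)\kappa|y|$. When $u=\sqrt\Delta$ we use $\kappa'u'y^2=(\Delta'/\Delta)(\kappa y)^2$.
\end{proof}

Let $H_0^{\ge f}$ be the part of $H_0$ carried by the modes $|\epsilon|\ge f$.

\begin{lemma}\label{le:rel}
Let $A$ live at scale $\Delta$. Suppose that every monomial of $\tilde A=(1-\chi_{\rm low})A$ has a field with $\xi\ge f$ and a field with $\xi\le-f$, where $f>0$. Then
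\[
|\braket{\psi|\tilde A|\psi}|\le C(\Delta/f)\,|A|_\Delta\braket{\psi|H_0^{\ge f}|\psi}.
\]
\end{lemma}

\begin{proof}
Sort the monomials by the first index $i$ with $\xi_i\ge f$ and the first index $l$ with $\xi_l\le-f$. These conditions, like $\chi_{\rm low}$, are products of functions of single momenta. Thus $\tilde A$ is a bounded number of terms, each with the kernel of $A$ and with filtered fields.

In each term, field $i$ only creates excitations and field $l$ only destroys them. By normal ordering they stand on the far left and far right, as $\alpha_{x_i}^\dagger$ and $\alpha'_{x_l}$. The remaining product has norm at most $C\kappa^{m/2-1}$. The term is thus bounded by
\[
C\kappa^{m/2-1}\sum_x|A_m(x)|\,\|\alpha_{x_i}\psi\|\,\|\alpha'_{x_l}\psi\|\le C\Delta|A|_\Delta\sum_r\big(\|\alpha_r\psi\|^2+\|\alpha'_r\psi\|^2\big).
\]
Each of the last two sums is at most the expected number of excitations with $|\epsilon|\ge f$, which is at most $\braket{\psi|H_0^{\ge f}|\psi}/f$.
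\end{proof}

\section{Successive rotations and the ground-state energy}\label{app:flow}

We prove slightly more than Theorem~\ref{th:energy}. Let $\Lambda$ be sufficiently large, put $\tau=\Lambda^{-2\gamma}$, and allow any $0<\lambda\le\tau$. The ansatz is the case $\tau=\lambda$. Let $\mathcal U_t=e^{X^{(t-1)}}\cdots e^{X^{(0)}}$. We claim that for $t\le t_*$, on the sector with $N_f$ fermions,
\begin{equation}
\mathcal U_tH_F\,\mathcal U_t^\dagger=E^{(t)}+H_0+\sum_{j=1}^q\lambda^jW_j^{(t)}+V_t+R_t ,
\label{eq:nf}
\end{equation}
where $E^{(t)}$ is the sum of the recorded constants and:
\begin{enumerate}
\item[(i)] $W_j^{(t)}$ has degree at most $aj$, lives at scale $\Delta_t$, and obeys $|W_j^{(t)}|_{\Delta_t}\le C\Lambda^{\gamma(j-1)}$. Each of its monomials has $|\Omega|\le\Delta_t$ or $\omega\le4\Delta_t$.
\item[(ii)] $\pm V_t\le C\tau^{1/2}H_0^{\ge f_t}$, with $f_t=\beta^{q+1}\Delta_t$.
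\item[(iii)] $\|R_t\|\le C\tau^pL$.
\end{enumerate}
The constants may grow with $t$. This is harmless because $t_*$ does not depend on $\Lambda$. At $t=0$ the claim holds with $V_0=R_0=0$, since $|\epsilon|\le4$ and the $W_j$ have finite range. Assume it at step $t$, and write $\Delta=\Delta_t$ and $\Delta'=\Delta_{t+1}$.

\subsection{Size of the generator and of the remainder}

Under the adjoint every $\xi_i$ changes sign, and under complex conjugation it is unchanged. Thus Eq.~\eqref{eq:X} defines a real anti-Hermitian $X_j$, with $[X_j,H_0]=-\phi_jY_j$. The rotated coefficient of $\lambda^j$ is a constant plus $(1-\phi_j)Y_j$. The degree bound $aj$ is preserved by commutators. As functions of $\xi/\Delta$, both $\phi_j$ and $\Delta\phi_j/\Omega$ have $C^{\bar m+2}$ norm at most $C\Lambda^{\bar m+3}$. Lemma~\ref{le:mult} gives
\begin{equation}
\Delta|X_j|_\Delta+|\phi_jY_j|_\Delta\le C\Lambda^{\gamma/2}|Y_j|_\Delta .
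\label{eq:Xbound}
\end{equation}

We show by induction on $j$ that
\begin{equation}
|Y_j|_\Delta\le C\Lambda^{\gamma(j-1)} .
\label{eq:Ybound}
\end{equation}
Apart from $W_j$, the terms of $Y_j$ are nested commutators with $i\ge2$ factors whose orders sum to $j$. The innermost factor is some $W_{j'}$ or $\phi_{j'}Y_{j'}$, and the others are generators. By Lemma~\ref{le:comm} and Eq.~\eqref{eq:Xbound}, such a term is bounded by $C\Lambda^{i\gamma/2+\gamma(j-i)}\le C\Lambda^{\gamma(j-1)}$.

Now use Taylor's formula with the integral remainder at the $(q+1)$th commutator. Everything not yet counted is a bounded number of nested commutators of total order $j>q$, some of them conjugated by unitaries. The same estimate and Lemma~\ref{le:comm} bound each of them in operator norm by $C\lambda^j\Lambda^{\gamma(j-1)}L\le C\tau^{j/2}L\le C\tau^pL$. Adding $e^XR_te^{-X}$ defines $R_{t+1}$ and proves (iii).

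\subsection{The resonant terms}

Call a monomial \emph{balanced} if it has a field with $\xi\ge2\omega/\beta$ and a field with $\xi\le-2\omega/\beta$. A monomial of degree at most $\bar m$ with $\omega\ge2|\Omega|$ is balanced. Indeed, if one field has $\xi=\pm\omega$, the others sum to at least $\omega/2$ with the opposite sign, and $\omega/(2\bar m)=2\omega/\beta$. By (i), every monomial of any $W_{j'}$ with $\omega>4\Delta$ is therefore balanced.

The key observation is that
\begin{equation}
\text{every monomial of $Y_j$ with $\omega>\beta^j\Delta$ is balanced.}
\label{eq:key}
\end{equation}
For the term $W_j$ this was just shown. In the nested commutators, all fields of $X_{j'}$ and $\phi_{j'}Y_{j'}$ with $j'<j$ have $|\xi|\le2\beta^{j-1}\Delta$. A field of energy above $\beta^j\Delta$ must thus come from a monomial of the innermost factor $W_{j'}$, and that monomial is balanced. Its most energetic creating field and its most energetic destroying field both have $|\xi|>2\beta^{j-1}\Delta$. A contraction joins fields of equal $|\xi|$, so neither of them can be contracted. The resulting monomial has the same $\omega$ and is still balanced, which proves \eqref{eq:key}.

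Subtract $\mu_j\sum_k\wick{c_k^\dagger c_k}=0$ from $(1-\phi_j)Y_j$, and split the result using $1=\chi_{\rm low}+(1-\chi_{\rm low})$. Since $\Lambda\ge B$, we have $1-\phi_j=\chi(2\Omega/\Delta')$ on the support of $\chi_{\rm low}$. The first part is therefore exactly $W_j'$. It lives at scale $\Delta'$ and has $|\Omega|\le\Delta'$. Lemma~\ref{le:scale} and Eq.~\eqref{eq:Ybound} now give (i).

Every monomial of the second part has $\omega>B\Delta'/2$. The quadratic terms are diagonal in $k$, with coefficients at most $2\Delta|Y_j|_\Delta$. They are bounded above and below by $\pm C\Lambda|Y_j|_\Delta H_0^{\ge f_{t+1}}$.

For the terms of higher degree, $\phi_j\ne1$ implies $|\Omega|<\Delta'$ or $\omega>\beta^j\Delta$. In both cases the monomial is balanced, in the second case by \eqref{eq:key}. It thus has fields of both signs with $|\xi|\ge B\Delta'/\beta=f_{t+1}$, and Lemma~\ref{le:rel} applies with $\Delta/f_{t+1}\le\Lambda$. Summed over $j$, the second parts are bounded by $H_0^{\ge f_{t+1}}$ times
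\[
C\sum_{j=1}^q\lambda^j\Lambda^{1+\gamma/2+\gamma(j-1)}\le C\sum_{j=1}^q(\tau\Lambda^\gamma)^j\le C\tau^{1/2}.
\]

We define $V_{t+1}$ as the sum of these parts and $e^XV_te^{-X}$. The even operator $X$ contains only modes with $|\epsilon|\le2\beta^q\Delta<f_t$, so it commutes with $H_0^{\ge f_t}$. Hence $e^XV_te^{-X}$ obeys the same bound as $V_t$. Since $H_0^{\ge f_t}\le H_0^{\ge f_{t+1}}$, this proves (ii) and completes the induction.

\subsection{Proof of Theorem~\ref{th:energy}}

At $t=t_*$ we have $\Delta_t=\tau^p$. By (i) and Lemma~\ref{le:comm}, the remaining interaction has norm at most $C\tau^pL$. For small $\tau$, (ii) gives $H_0+V_{t_*}\ge H_0/2\ge0$ and $\braket{\FS|V_{t_*}|\FS}=0$. Therefore
\begin{equation}
E^{(t_*)}-C\tau^pL\le\min\operatorname{spec}H_F\le\braket{\FS|\,\mathcal U_{t_*}H_F\,\mathcal U_{t_*}^\dagger|\FS}\le E^{(t_*)}+C\tau^pL .
\label{eq:final}
\end{equation}
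Together with Appendix~\ref{app:SW}, the case $\tau=\lambda$ is Theorem~\ref{th:energy}.

The argument applies unchanged to Eq.~\eqref{eq:K}, with $a$ enlarged to accommodate the range of $O$. Let $\varepsilon(\lambda,h)$ be the lowest eigenvalue of $K/(\lambda L)$. At fixed $\tau$, the cutoff functions depend on neither $\lambda$ nor $h$. We have therefore constructed polynomials $\mathcal P_\tau$ of bounded degree such that
\begin{equation}
|\varepsilon(\lambda,h)-\mathcal P_\tau(\lambda,h)|\le C\tau^p\qquad(0<\lambda\le\tau\le\lambda_0,\ |h|\le1).
\label{eq:poly}
\end{equation}

\section{Local observables, the energy series and the Gutzwiller state}\label{app:cons}

\subsection{Proof of Theorem~\ref{th:local}}

We use the standard method of adding a source term. Fix $\tau=\lambda$ and write $\mathcal P(h)=\mathcal P_\lambda(\lambda,h)$. Since $\|O\|\le CL$, Eq.~\eqref{eq:poly} gives $|\mathcal P(h)-\mathcal P(0)|\le C\lambda$ on $[-1,1]$. The degree is bounded, so also $|\mathcal P''|\le C\lambda$ there.

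Let $\Psi$ be either $\Psi_p$ or $\Psi_{\rm GS}$. Using it as a trial state at $h\ne0$ and applying Theorem~\ref{th:energy}, we find
\[
h\lambda\frac{\braket{\Psi|O|\Psi}}L\ge\varepsilon(\lambda,h)-\varepsilon(\lambda,0)-C\lambda^p\ge h\mathcal P'(0)-C\lambda h^2-C\lambda^p .
\]
The choices $h=\pm\eta$ show that, for both states,
\begin{equation}
\big|\braket{\Psi|O|\Psi}/L-\mathcal P'(0)/\lambda\big|\le C\eta .
\end{equation}
The constant depends on $O$ only through its range and the constant in the definition of admissibility. The number $\mathcal P'(0)$ is computed by the recursion of Sec.~\ref{sec:model}.

Both states are real and translation invariant, so $O=\sum_x(b_x^\dagger b_{x+r}+\text{H.c.})$ gives the claim for the Green's function. The difference of their reduced density matrices is real, symmetric and commutes with the number of bosons in the block. Taking $O$ to be the translation sum of the sign of this difference gives the trace-norm bound.

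For the entropy we use Lemma~15 of Ref.~\cite{Winter}, with the boson number of the block as Hamiltonian. It states that two states with mean number at most $\bar N$ and trace distance $\frac12\|\rho-\rho'\|_1\le\delta\le\frac12$ have entropies differing by at most $2\delta\,S_{\max}(\bar N/\delta)+h_2(\delta)$. Here $h_2$ is the binary entropy, and $S_{\max}(z)\le\ell[1+\ln(1+z/\ell)]$ is the largest entropy of $\ell$ modes with mean number $z$. We take $\bar N=\ell\bar\rho$ and $\delta=C\eta$.

\subsection{Proof of Theorem~\ref{th:series}}

We compare polynomial approximations on dyadic intervals, as in Campanato's characterization of smooth functions. Use Eq.~\eqref{eq:poly} with $h=0$, with $p+1$ in place of $p$, and with $\tau=2^{-i}\lambda_0$. Then $|\mathcal P_\tau-\mathcal P_{\tau/2}|\le C\tau^{p+1}$ on $(0,\tau/2]$. As the degrees are bounded, the coefficients of $\lambda^j$ in the two polynomials differ by at most $C\tau^{p+1-j}$. The coefficients of $\mathcal P_{\lambda_0}$ are bounded, because $-2\bar\rho\le\varepsilon\le0$.

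For $j\le p$, the $j$th coefficient thus converges as $\tau\to0$ to a bounded limit $e_j$, with error $O(\tau^{p+1-j})$. For $j>p$ it is $O(\tau^{p+1-j}\ln(1/\tau))$. Choosing $\lambda\le\tau<2\lambda$ gives $\varepsilon=\sum_{j\le p}e_j\lambda^j+O(\lambda^{p+1}\ln(1/\lambda))$, which implies Eq.~\eqref{eq:series}.

At fixed $L$, the state $\ket\FS$ is the nondegenerate ground state of the leading term of $G_0$. Hence $Le_0=\braket{\FS|T|\FS}$ and $Le_1=\sum_r\braket{\FS|A_{2,r}|\FS}$. Expanding to second order shows that $e^{-\lambda S_1}\ket\FS$ has energy $E_{\rm at}+JL(e_0+e_1\lambda)+O(JL\lambda^2)$. By Eq.~\eqref{eq:series}, its error is $O(J\lambda^2)$ per site.

On defect-free states, the second-order term is $-TD^{-1}T$, with the intermediate state required to contain a defect. Write $m_r=\sigma_r^+\sigma_r^-$ and $\tilde m_r=1-m_r$. Listing the virtual hops gives
\begin{align*}
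-\sum_r\Big\{&(\bar n+1)(\bar n+2)\big[2m_rm_{r+1}+(\sigma_{r+1}^+m_r\sigma_{r-1}^-+\text{H.c.})\big]\\
&+\bar n(\bar n+1)\big[2\tilde m_r\tilde m_{r+1}+(\sigma_{r+1}^+\tilde m_r\sigma_{r-1}^-+\text{H.c.})\big]+\tfrac12\bar n(\bar n+2)\big[m_r\tilde m_{r+1}+\tilde m_rm_{r+1}\big]\Big\}.
\end{align*}
For $L\to\infty$, Wick's theorem gives $\langle m_rm_{r+1}\rangle=\nu^2-g_1^2$, $\langle\sigma_{r+1}^+m_r\sigma_{r-1}^-\rangle=g_1^2-\nu g_2$ and $\langle\sigma_{r+1}^+\tilde m_r\sigma_{r-1}^-\rangle=g_1^2+(1-\nu)g_2$. Equation~\eqref{eq:e1} follows.

\subsection{Proof of Proposition~\ref{pr:GW}}

Using $\ket\FS$ as a trial state gives $E_{\rm GS}-E_{\rm at}\le-2(\bar n+1)JL\sin(\pi\nu)/\pi$. Since $\|T\|\le2N$, the claim is immediate unless $\langle D\rangle_\Psi\le2\lambda N$, which we now assume. On the truncated space, $\|[\tilde S,D]\|$ and $\|[\tilde S,T]\|$ are at most $C\lambda L$. Hence $\langle D\rangle_\Phi\le C\lambda L$ and $|\langle T\rangle_\Psi-\langle T\rangle_\Phi|\le C\lambda L$.

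In $\Phi$, a given bond contains a defect with probability $O(\lambda)$. Thus $\langle b_r^\dagger b_{r+1}\rangle_\Phi=(\bar n+1)\langle\sigma_r^+\sigma_{r+1}^-\rangle_\Phi+O(\sqrt\lambda)$. Let $M'$ count the sites with $\bar n+1$ bosons. The operator $\sum_{r\ne r'}\sigma_r^+\sigma_{r'}^-$ conserves $M'$, and has nonnegative entries with row sums at most $M'(L-M')$. Permutation invariance and Eq.~\eqref{eq:count} then give
\[
L(L-1)\langle\sigma_r^+\sigma_{r+1}^-\rangle_\Phi\le\langle M'(L-M')\rangle_\Phi\le M(L-M)+2L\langle D\rangle_\Phi .
\]
It follows that $\langle T\rangle_\Psi/L\ge-2(\bar n+1)\nu(1-\nu)-C(\sqrt\lambda+1/L)$. Together with $D\ge0$, this proves the Proposition.

\end{document}
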